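\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ct}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The largest index at infinity of a planar\\ polynomial Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

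\begin{abstract}
We study the index, along a large circle, of the gradient of a real polynomial of degree $d$ in two variables. Durfee asked how large this index can be. He proved the bound $\max(1,d-3)$ and gave examples with index about $d/3$. We show that the largest index is $d-2\log_2\log_2 d+O(1)$. To a polynomial we attach a divisor at infinity and a matrix of contacts between the elements of its support. A large index forces an integer matrix to satisfy a condition of Egyptian fraction type, which gives the upper bound. A vanishing theorem gives polynomials which attain this bound, up to an additive constant, in every degree. The same method shows that the largest number of critical values at infinity of a complex polynomial of degree $d$ with isolated critical points is $d-\Theta(\log\log d)$.
\medskip

\noindent{\bf Keywords:} Hamiltonian system, topological index, divisor at infinity, polar curve, critical value at infinity, Sylvester sequence.
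\end{abstract}

\section{Introduction}

Let $f\in\R[x,y]$ be a polynomial of degree $d$ with finitely many critical points in $\R^2$. It defines the Hamiltonian system
$$
\frac{dx}{dt}=-f_y(x,y),\qquad \frac{dy}{dt}=f_x(x,y). \eqno(S_f)
$$
We write $\ind(f)$ for the index of this system, or equivalently of $\nabla f$, along a circle which surrounds all its singular points. If these points are nondegenerate, $\ind(f)$ is the number of centers minus the number of saddles.

B\'ezout's theorem gives $|\ind(f)|\le d-1$. For arbitrary polynomial systems of degree $d-1$ both extreme values occur. For $(S_f)$ the value $1-d$ is attained by a product of $d$ lines in general position, but positive values are hard to obtain. An index greater than $1$ already requires a degenerate singular point at infinity.

The problem of finding the largest index in degree $d$ comes from \cite{DKMRW} and is the subject of Durfee's article \cite{Du}. Durfee proved that
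$$\ind(f)\le\max(1,d-3),$$
while his examples with large index have $\ind(f)$ close to $d/3$. S\c{e}kalski \cite{Se} expressed the index through the numbers of branches at infinity of the level curves. Monsalve and Tib\u ar \cite{MT} gave further formulas, completed Durfee's proof and refined his estimate in terms of the points of $f$ at infinity. In terms of the degree alone, $d-3$ remained the best bound known to us.

There is a parallel problem for complex polynomials with finitely many critical points. Gwo\'zdziewicz and P\l oski \cite{GP} proved that such a polynomial has at most $\max(1,d-3)$ critical values at infinity. For other bounds and for examples see \cite{Gw}.

Schlomiuk and Vulpe \cite{SV} described quadratic systems near infinity by a single divisor with values in $\Z^3$. This divisor records two intersection multiplicities and the topological index of every infinite singular point, and they determined which divisors occur. We attach a related divisor to $(S_f)$ in arbitrary degree. Points of the line at infinity are now too coarse, and we replace them by the discs of Puiseux series on which $f$ is bounded. Each disc carries a multiplicity and a contribution to the index. The question of which divisors occur turns out to be arithmetic.

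Our goal is to prove that the largest index $i(d)$ in degree $d\ge2$ satisfies
$$
d-2\log_2\log_2d-c\ \le\ i(d)\ \le\ d-2\log_2\log_2d+3,
$$
where $c$ is an absolute constant. This solves Durfee's problem up to a bounded additive term, which we do not determine. The double logarithm has a simple origin. Each real disc lowers the attainable index by $2$. In the simplest case a disc of depth $l\in\Z$ holds about $d/l$ of the $d$ branches of a level curve. A sum of $k$ unit fractions which is less than $1$ can come doubly exponentially close to $1$, and no closer.

Several tools are borrowed. The discs come from the tree model of Kuo and Lu \cite{KL}. The link between a matrix of contacts and the existence of bounded polynomials appears in the work of Xie \cite{Xie}. The estimate for unit fractions is due to Curtiss \cite{Cu}, and we extend it to matrices by means of Soundararajan's argument \cite{So}.

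The plan is as follows. In \S2 we define the divisor at infinity and its contact matrix.

In \S3 we estimate the index in terms of this divisor.

In \S4 we study integer contact matrices and obtain a bound for the degree.

In \S5 we construct polynomials with prescribed behavior on a chosen family of discs.

In \S6 we state and prove the theorem on the index (Theorem \ref{th:index}), and in \S7 the theorem on critical values at infinity (Theorem \ref{th:values}).

\section{The divisor at infinity of a polynomial and its contact matrix}

\subsection{Discs of Puiseux series}

Let $\K$ be the algebraically closed field of Puiseux series in decreasing powers of $x$ with complex coefficients. The largest exponent of $\varphi\in\K$ is denoted by $\deg\varphi$, with $\deg 0=-\infty$.

\begin{definition}
The contact of $\varphi,\psi\in\K$ is $\ct\varphi\psi=1-\deg(\varphi-\psi)$. For rational $\lambda\ge0$, the disc with center $\varphi$ and depth $\lambda$ is
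$$B(\varphi,\lambda)=\{\psi\in\K\mid\ct\varphi\psi\ge\lambda\}.$$
\end{definition}

We have $\ct\varphi\chi\ge\min(\ct\varphi\psi,\ct\psi\chi)$. Hence every element of a disc is a center, and two discs are nested or disjoint. For disjoint discs $B,B'$, the contact of an element of $B$ with an element of $B'$ is a constant $\ct B{B'}$, smaller than both depths.

For $0\ne F\in\K[y]$ and $B=B(\varphi,\lambda)$ write
$$F(\varphi+wx^{1-\lambda})=x^aP(w)+\text{terms of lower degree in }x,\qquad 0\ne P\in\C[w].$$
We put $\deg_BF=a$ and call $P$ the {\it leading polynomial} of $F$ on $B$. If $F=c\prod(y-\chi)$, then
\begin{equation}\label{eq:degB}
\deg_BF=\deg c+\sum_\chi\big(1-\min(\ct\chi\varphi,\lambda)\big),
\end{equation}
and the degree of $P$ is the number of roots $\chi$ in $B$. The function $-\deg_B$ extends to a valuation of $\K(y)$.

\subsection{The divisor and its relations}

Let $\F$ be $\R$ or $\C$. We say that $f\in\F[x,y]$ of degree $d\ge1$ is {\it regular} if the coefficient of $y^d$ is not zero. This can be arranged by a linear change of coordinates, which does not change the index. In \S\S2--4 the polynomial $f$ is regular. All roots of $f$ and of $f_y$ in $\K$ then have degree at most $1$, so their contacts are nonnegative. Put
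$$\cB=\{\varphi\in\K\mid\deg f(x,\varphi)\le0\}.$$
We denote by $\one$ a column, and by $J$ a square matrix, with all entries equal to $1$.

\begin{lemma}\label{lm:discs}
The set $\cB$ is a disjoint union of discs $B_1,\dots,B_n$ of positive depths $\lambda_i$, and $\deg_{B_i}f=0$. The disc $B_i$ contains $m_i\ge1$ roots of $f$ and $m_i-1$ roots of $f_y$, counted with multiplicity. If $\Lambda_{ii}=\lambda_i$ and $\Lambda_{ij}=\ct{B_i}{B_j}$ for $i\ne j$, then
\begin{equation}\label{eq:rel}
m_1+\dots+m_n=d,\qquad \Lambda m=d\,\one .
\end{equation}
\end{lemma}

\begin{proof}
For a root $\psi$ of $f$ consider the function
$$\lambda\mapsto d-\sum_\chi\min(\ct\chi\psi,\lambda),$$
where $\chi$ runs over the roots of $f$. It is strictly decreasing and has a unique zero $\lambda_\psi$, which is positive and rational. By \eqref{eq:degB}, $f$ has degree $0$ on $B(\psi,\lambda_\psi)$, so this disc lies in $\cB$.

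Given $\varphi\in\cB$, choose a root $\psi$ with $\mu=\ct\varphi\psi$ maximal. Then $\ct\varphi\chi=\min(\ct\chi\psi,\mu)$ for every root $\chi$. So $\deg f(x,\varphi)$ is the value of the above function at $\mu$, and $\mu\ge\lambda_\psi$. Thus our discs cover $\cB$. If two of them meet, they are nested, and they coincide by the uniqueness of $\lambda_\psi$.

The leading polynomial $P_i$ of $f$ on $B_i$ has degree $m_i\ge1$. Differentiation in $w$ shows that $P_i'$ is the leading polynomial of $f_y$. Finally, the equations $\deg_{B_i}f=0$ read $\Lambda m=d\,\one$.
\end{proof}

\begin{definition}
We call $D_f=\sum m_iB_i$ the divisor at infinity of $f$, and $\Lambda$ its contact matrix.
\end{definition}

\begin{remark}
All elements of $B_i$ have the same coefficient $\alpha_i$ of $x$. Replacing $B_i$ by $[1:\alpha_i:0]$ turns $D_f$ into the divisor of the highest homogeneous part of $f$. This is the divisor $D_S(C,Z)$ of \cite{SV} for the system $(S_f)$.
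\end{remark}

\begin{notation}\label{not:kp}
We denote by $k$ the number of discs $B_i$ which meet the field $\F((1/x))$, and by $p$ the number of distinct roots of $f_y$ in $\cB\cap\F((1/x))$.
\end{notation}

The set $\cB$ contains $d-n\le d-k$ roots of $f_y$. In particular $p\le d-k$.

\subsection{Polynomials whose divisor is not primitive}

The next lemma is a form of a known criterion for a polynomial to be composite (cf.\ \cite{ACD}). We prove it with the approximate roots of Abhyankar and Moh.

\begin{lemma}\label{lm:gcd}
Let $g=\gcd(m_1,\dots,m_n)$. Then $f=G(h)$, where $h\in\F[x,y]$ is regular of degree $d/g$ and $G$ is a polynomial in one variable over $\F$ of degree $g$.
\end{lemma}

\begin{proof}
We may assume that $f$ is monic in $y$. Let $A$ be the algebra of all $q\in\F[x,y]$ with $\deg_{B_j}q\le0$ for every $j$. Expand $f^{1/g}=y^{d/g}+\cdots$ in decreasing powers of $y$, and let $h\in\F[x,y]$ be the polynomial part. We first show that $h\in A$.

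Choose $\varphi_i\in B_i$ and put $z_i=x^{1-\lambda_i}/(y-\varphi_i)$ and $h_0=\prod(y-\varphi_i)^{m_i/g}$. Then $\deg_{B_j}h_0=0$ and $\deg_{B_j}z_i\le0$ for all $i,j$. The quotient $f/h_0^g$ is a product of factors $1-cz_i$ with $\deg c\le0$. By the binomial series, $h$ is a finite linear combination, with coefficients of degree $\le0$, of the polynomial parts of rational functions $R=h_0\prod z_i^{\alpha_i}$, $\alpha_i\ge0$. These satisfy $\deg_{B_j}R\le0$ for all $j$. In the variable $w=1/z_i$ we have
$$R=c\,w^{\beta_i}\prod_{j\ne i}(1+\varepsilon_jw)^{\beta_j},\qquad \beta_j\in\Z,\quad \deg\varepsilon_j<0,\quad\deg c\le0 .$$
So the principal part of $R$ at $\varphi_i$ is a polynomial in $z_i$ with coefficients of degree $\le0$. It therefore has degree $\le0$ on every $B_j$. Subtracting the principal parts from $R$, we get the same for its polynomial part. Hence $h\in A$.

Now let $q=c(x)\prod(y-\chi)$ be a nonzero element of $A$, of degree $e$ in $y$. By \eqref{eq:degB},
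$$0\ge\sum_jm_j\deg_{B_j}q=d\deg c+\sum_\chi\Big(d-\sum_jm_j\min(\ct\chi{\varphi_j},\lambda_j)\Big).$$
The bracket vanishes if $\chi\in\cB$, by \eqref{eq:rel}, and equals $\deg f(x,\chi)>0$ otherwise. Thus $c$ is constant, all $\chi$ lie in $\cB$, and all $\deg_{B_j}q$ vanish. If $e_j$ is the number of roots of $q$ in $B_j$, this means that $\Lambda(e_j)=e\,\one$. The matrix $\Lambda$ is invertible, by the theorem of \cite{MMS} quoted in \S4.1. So $e_j=em_j/d$, and $d/g$ divides $e$. The polynomial $q-ch^{eg/d}\in A$ has smaller degree in $y$. By induction $A=\F[h]$, and the lemma follows because $f\in A$.
\end{proof}

\section{The index in terms of the divisor at infinity}

In this section $\F=\R$ and $f$ has finitely many real critical points. For large $X$, the part of the real curve $f_y=0$ in $|x|\ge X$ consists of at most $2(d-1)$ disjoint analytic graphs over $x\ge X$ or $x\le-X$. We call them {\it half-branches}. Along a half-branch the derivative of $f$ with respect to $x$ is $f_x\ne0$.

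\begin{definition}
The sign of a half-branch is $\varepsilon_1\varepsilon_2$. Here $\varepsilon_1$ is $1$, $-1$ or $0$ according as $y\mapsto f(x,y)$ has on it a local minimum, a local maximum or neither. The factor $\varepsilon_2$ is $1$ if $f$ increases along the half-branch as $|x|\to\infty$, and $-1$ if it decreases.
\end{definition}

\begin{lemma}\label{lm:signs}
The sum of the signs of all half-branches is $2\ind(f)$.
\end{lemma}

\begin{proof}
Take a rectangle $|x|\le X$, $|y|\le Y$ which surrounds the critical points, with $f_y\ne0$ on its horizontal sides. Twice the index is the signed number of times that $\nabla f$ crosses the horizontal axis along the boundary. On the right side, run upwards, a zero of $f_y$ counts as $\varepsilon_1\operatorname{sign}f_x$. On the left side, run downwards, it counts as $-\varepsilon_1\operatorname{sign}f_x$. Both expressions equal $\varepsilon_1\varepsilon_2$.
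\end{proof}

\begin{proposition}\label{pr:index}
With Notation \ref{not:kp} we have $2\ind(f)\le p+d-3k+2$.
\end{proposition}

\begin{proof}
Call a half-branch bounded if $f$ is bounded on it. An irreducible factor of $f_y$ over $\R((1/x))$ gives two half-branches or none, and they are bounded exactly when the roots of the factor lie in $\cB$. There are $p$ distinct linear factors of this kind and at most $(d-k-p)/2$ others. So the bounded half-branches contribute at most $p+d-k$ to the sum of signs. It remains to show that, on each side, the unbounded ones contribute at most $1-k$. We treat $x>0$; the other side is the same.

Choose real Laurent polynomials $\varphi_1,\dots,\varphi_k$ in the $k$ discs which meet $\R((1/x))$, numbered so that $\varphi_1(x)<\dots<\varphi_k(x)$ for large $x$. A disc which contains two of the series $(1-\theta)\varphi_i+\theta\varphi_{i+1}$, $0<\theta<1$, contains both $\varphi_i$ and $\varphi_{i+1}$. Hence all but finitely many of these series lie outside $\cB$. Let $\psi_i$ be one which does.

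Fix $c>0$ and then a large $X$ so that, at $x=X$, we have $|f|<c$ on the graphs of the $\varphi_i$ and on the bounded half-branches, and $|f|>c$ on the graphs of the $\psi_i$ and on the unbounded half-branches. The set $\Omega=\{y\mid |f(X,y)|>c\}$ has at least $k-1$ bounded components.

Along an unbounded half-branch $|f|$ increases. Its sign is therefore $-1$ at a local maximum of $|f(X,\cdot)|$ and $1$ at a local minimum. So a bounded component of $\Omega$ contributes $-1$ and a half-line contributes $0$. If $\Omega=\R$, then $k=0$ and the contribution is $1$. In every case the total is at most $1-k$.
\end{proof}

\section{Arithmetic of contact matrices}

\subsection{Integer ultrametric matrices}

\begin{definition}
A symmetric matrix $M$ with nonnegative entries and positive diagonal is strictly ultrametric if $M_{ij}\ge\min(M_{il},M_{lj})$ for all $i,j,l$, and $M_{ii}>M_{ij}$ for $i\ne j$.
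\end{definition}

Contact matrices have this property. It is kept when we pass to a principal submatrix or increase diagonal entries. We use the following theorem of Mart\'\i nez, Michon and San Mart\'\i n \cite{MMS}: {\it a strictly ultrametric matrix is positive definite, and its inverse has nonpositive off-diagonal entries and positive row sums.}

\begin{notation}
For such a matrix we put $\xi=M^{-1}\one$ and $\kappa(M)=\sum\xi_i$. We define the sequence $u_j=1,2,6,42,1806,\dots$ by $u_0=1$ and $u_{j+1}=u_j(u_j+1)$.
\end{notation}

The numbers $u_j+1$ form Sylvester's sequence, and $u_j\le2^{2^j-1}$ by induction. The Cauchy--Schwarz inequality gives $(\sum v_i)^2\le\kappa(M)\,v^TMv$, with equality exactly for the multiples of $\xi$. Hence $M-J$ is positive definite if and only if $\kappa(M)<1$. If $\kappa(M)=1$, then $M-J$ is positive semidefinite and its kernel is spanned by the positive vector $\xi$. In that case its proper principal submatrices are positive definite.

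\begin{lemma}\label{lm:arith}
Let $M$ be a strictly ultrametric $k\times k$ matrix with integer entries.

(a) If $\kappa(M)<1$, then $\kappa(M)\le1-1/u_k$.

(b) If $Mm=d\,\one$, where the $m_i$ are positive integers with sum $d$ and greatest common divisor $1$, then $d\le u_k$.
\end{lemma}

\begin{proof}
In case (b) we have $\xi=m/d$ and $\kappa(M)=1$. In both cases number the indices so that $\xi_1\ge\dots\ge\xi_k$. Let $M_j$ be the leading $j\times j$ submatrix and $\xi^{(j)}=M_j^{-1}\one$. With $A=M_j^{-1}$ we have
$$\xi_i^{(j-1)}=\xi_i^{(j)}-\frac{A_{ij}}{A_{jj}}\,\xi_j^{(j)}\ge\xi_i^{(j)}\quad(i<j),\qquad
\frac{\det M_{j-1}}{\det M_j}=A_{jj}\ge\xi_j^{(j)} .$$
It follows that $\xi^{(j)}_i\ge\xi_i$ and
\begin{equation}\label{eq:det}
\xi_1\cdots\xi_j\le1/\det M_j\qquad(j\le k).
\end{equation}
Let $j\le k$ in case (a) and $j<k$ in case (b). Then $M_j-J$ is a positive definite integer matrix, so $1\le\det(M_j-J)=(1-\kappa(M_j))\det M_j$. With \eqref{eq:det} this gives
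\begin{equation}\label{eq:ps}
\xi_1\cdots\xi_j\le1-(\xi_1+\dots+\xi_j).
\end{equation}

Following \cite{So}, we deduce by induction, for the same $j$, that
\begin{equation}\label{eq:sum}
\xi_1+\dots+\xi_j\le1-1/u_j .
\end{equation}
The numbers $\eta_i=1/(u_{i-1}+1)$ satisfy $\eta_1\cdots\eta_j=1/u_j$ and $\eta_1+\dots+\eta_j=1-1/u_j$. Suppose that \eqref{eq:sum} fails for the first time at $j$. Then $\xi_1\cdots\xi_j<\eta_1\cdots\eta_j$ by \eqref{eq:ps}. Take the largest $l\le j$ with $\xi_l\cdots\xi_j\le\eta_l\cdots\eta_j$. Then $\xi_l\cdots\xi_i\le\eta_l\cdots\eta_i$ for $l\le i\le j$. Since the $\xi_i$ decrease, summation by parts gives
$$\sum_{i=l}^j(\eta_i-\xi_i)\ge\sum_{i=l}^j\xi_i\log(\eta_i/\xi_i)\ge0 .$$
Adding \eqref{eq:sum} for $l-1$ we get \eqref{eq:sum} for $j$, a contradiction. This proves \eqref{eq:sum}, and with it (a).

In case (b), \eqref{eq:sum} gives $(k-j+1)\xi_j\ge\xi_j+\dots+\xi_k\ge1/u_{j-1}$ for $1\le j\le k$. Since $u_k=\prod_{j=1}^k(u_{j-1}+1)$, we obtain from \eqref{eq:det}
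$$\det M\le k!\,u_0\cdots u_{k-1}\le u_k^2 .$$
The adjugate of $M-J$ is a symmetric integer matrix whose columns are multiples of the primitive vector $m$. It therefore equals $\gamma\,mm^T$ with $\gamma\in\Z$. Thus
$$\det M=\det(M-J)+\one^T(\gamma\,mm^T)\one=\gamma d^2,$$
so $\gamma\ge1$ and $d\le u_k$.
\end{proof}

\subsection{A bound for the degree}

\begin{proposition}\label{pr:degree}
If $\gcd(m_1,\dots,m_n)=1$, then with Notation \ref{not:kp}
$$d\le\big(2(d-p)+k\big)\,u_k .$$
\end{proposition}

\begin{proof}
If $k=0$, then $p=0$ and the claim is trivial. Otherwise let $B_1,\dots,B_k$ be the discs which meet $\F((1/x))$. Their mutual contacts are integers. Let $M$ be the corresponding principal submatrix of $\Lambda$, with each diagonal entry rounded up to an integer. If $M=\Lambda$, Lemma \ref{lm:arith}(b) gives $d\le u_k$. Suppose that $M\ne\Lambda$. By \eqref{eq:rel}, $\Lambda-J$ is positive semidefinite with kernel spanned by the positive vector $m$. Hence $M-J$ is positive definite, and $1-\kappa(M)\ge1/u_k$ by Lemma \ref{lm:arith}(a).

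The squarefree part of $f_y$ has constant leading coefficient in $y$, and its discriminant is a nonzero polynomial in $x$. So $\sum\deg(\psi-\psi')\ge0$, where the sum is over ordered pairs of distinct roots of $f_y$. Therefore
$$\sum\ct\psi{\psi'}\le d^2-d,$$
and all terms are nonnegative. Let $v_i$ be the number of distinct roots of $f_y$ in $B_i\cap\F((1/x))$, so that $\sum v_i=p$. Two such roots have integer contact, which is thus at least $M_{ii}$. Also $m_i\lambda_i\le d$ by \eqref{eq:rel}. Keeping only these $p$ roots in the sum, we find
$$v^TMv\le d^2-d+\sum_{i=1}^kv_iM_{ii}\le d^2-d+\sum_{i=1}^km_i(\lambda_i+1)\le d^2+kd .$$
Now $(\xi-v/d)^TM(\xi-v/d)\ge0$ gives $\kappa(M)\ge2p/d-1-k/d$. Hence $1/u_k\le(2(d-p)+k)/d$.
\end{proof}

\section{Polynomials with prescribed behavior at infinity}

In this section $d\ge10^5$ and $r=1000$; these constants are not optimized. The letters $k$, $m_j$, $\lambda_j$ and $B_j$ now denote data which we choose. The discs will form a comb, with a spine and $k$ teeth. The tooth $j$ is attached at depth $t_j$, has length $\lambda_j$ and receives $m_j$ roots. The number $V_j$ will be the degree of the polynomial at the foot of the tooth, and $\Phi_j$ the number of roots not yet placed.

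\subsection{The integer data}

Put $\Phi_1=d-r$. For $j=1,2,3$ put $t_j=0$ and $V_j=d$, and let $(\lambda_1,\lambda_2,\lambda_3)=(3,3,4)$. Whenever $t_j,V_j,\lambda_j$ are defined, put
$$m_j=\lfloor V_j/\lambda_j\rfloor+1,\qquad \Phi_{j+1}=\Phi_j-m_j,\qquad l_j=t_j+\lambda_j,\qquad a_j=\lambda_jm_j-V_j .$$
Thus $1\le a_j\le\lambda_j$. For $j\ge4$, as long as $\Phi_j>r$, put
\begin{gather*}
L_j=V_{j-1}/\Phi_j,\qquad s_j=\lfloor L_j/2\rfloor,\qquad t_j=t_{j-1}+s_j,\\
V_j=V_{j-1}-s_j\Phi_j,\qquad \lambda_j=\lfloor V_j/\Phi_j\rfloor+1 .
\end{gather*}
Let $k$ be the last index for which this is done, and let $N=t_k+\sum_{j=1}^k\lambda_j$.

\begin{lemma}\label{lm:data}
(i) $4\le k<4+\log_2\log_2d$ and $N\le d/500$.

(ii) $0\le\Phi_{k+1}\le r$, all $m_j\ge2$, and $\sum m_j\ge d-2r$.

(iii) For $j\ge4$ we have $s_j\ge6$, $\lambda_j<2t_j$ and $0<V_j<\frac7{12}V_{j-1}$.
\end{lemma}

\begin{proof}
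We have $r<d/12-r-3\le\Phi_4<d/12$, so $k\ge4$ and $L_4>12$. Let $j\ge4$. From $(\lambda_j-1)\Phi_j\le V_j<\lambda_j\Phi_j$ we get
$$0\le\Phi_{j+1}<\Phi_j-V_j/\lambda_j\le\Phi_j/\lambda_j .$$
Moreover $\lambda_j>V_j/\Phi_j=L_j-s_j\ge L_j/2$. For $j<k$ this gives $L_{j+1}>L_j^2/4$. By induction, $L_j>4\cdot3^{2^{j-4}}$ and $L_{j+1}>3L_j$. In particular $\lambda_j>6$, and (ii) follows. Part (iii) follows from $L_j>12$, $\lambda_j\le s_j+2$ and $V_j/V_{j-1}=1-s_j/L_j$.

Since $L_k<d/r$, the bound for $k$ holds. Finally $s_j+\lambda_j=\lfloor L_j\rfloor+1\le\frac{13}{12}L_j$, so $N\le10+\frac{13}{12}\cdot\frac32L_k\le d/500$.
\end{proof}

\begin{notation}
We put $\varphi_0=x^{-1}$ and, for $1\le j\le k$,
$$\varphi_j=x^{-1}+jx^{1-t_j},\qquad B_j=B(\varphi_j,l_j).$$
\end{notation}

Then $\ct{\varphi_0}{\varphi_j}=t_j$, and $\ct{\varphi_i}{\varphi_j}=\min(t_i,t_j)$ for distinct $i,j\ge1$. The discs $B(\varphi_j,t)$ with $t=0,1,\dots,l_j$ are the vertices of a tree, in which nested discs of consecutive depths are joined. Its root $o$ is the disc of depth $0$, and it has $N$ edges. The spine consists of the discs $B(\varphi_0,t)$, $t\le t_k$. The tooth $j$ runs from its foot $B(\varphi_0,t_j)$ to its tip $B_j$. We write $t(B)$ for the depth of a vertex $B$.

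\subsection{A nef divisor on the associated surface}

To the vertex $B(\varphi_j,t)$ we attach the chart $z=1/x$, $w=(y-\varphi_j)x^{t-1}$. For $t=0$ this is a chart of $\PP^2(\C)$ in which the line at infinity is $z=0$. The chart of depth $t$ is obtained from that of depth $t-1$ by blowing up the origin. Performing these $N$ blow-ups, we get a surface $\pi:S\to\PP^2(\C)$ and curves $\Gamma_B=\{z=0\}$ whose dual graph is our tree. The order of the pole of a rational function along $\Gamma_B$ is its degree $\deg_B$.

For an integer-valued function $U$ on the vertices put $[U]=\sum U(B)\Gamma_B$. The pull-back of the line at infinity is $H=[1]$. Since $dx\wedge dy=-z^{t-3}dz\wedge dw$, we have $K_S=[t]-3H$. Since $H\cdot\Gamma_B$ is $1$ for $B=o$ and $0$ otherwise,
\begin{equation}\label{eq:lap}
[U]\cdot\Gamma_B=U(B)\,H\cdot\Gamma_B+\sum_{B'\text{ adjacent to }B}\big(U(B')-U(B)\big).
\end{equation}
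In particular $[U]\cdot H=U(o)$ and $[t]^2=-N$. Also $[t]\cdot[U]$ is the sum over all edges of the drop of $U$ in the direction away from $o$.

From now on $U$ is the function with $U(o)=d+1$ and with the following drop on each edge:
\begin{itemize}
\item $\Phi_j+3$ on the spine between the depths $t_{j-1}$ and $t_j$, for $j\ge4$;
\item $m_j+2$ on the tooth $j$ for $j\le3$, and $m_j$ on the tooth $j$ for $j\ge4$.
\end{itemize}
At the foot of the tooth $j$ it equals $V_j+1-3t_j$. At the tips,
\begin{equation}\label{eq:tips}
U(B_j)=1-a_j-2\lambda_j\quad(j\le3),\qquad U(B_j)=1-a_j-3t_j\quad(j\ge4).
\end{equation}

\begin{lemma}\label{lm:nef}
The divisor $[U]$ is nef and $[U]^2>0$.
\end{lemma}

\begin{proof}
The function $U+3t$ is nonnegative at the feet and at the tips, and linear between them. No drop exceeds $d/3+3$. Hence
\begin{equation}\label{eq:U}
U(B)\ge-3t(B)\ \text{ for all }B,\qquad U(B)\ge d/4\ \text{ if }t(B)\le2 .
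\end{equation}
The total drop is at most $d+3t_k$ along the spine and at most $V_j+3\lambda_j$ along the tooth $j$. By Lemma \ref{lm:data},
$$[t]\cdot[U]\le d+\sum V_j+3N\le d+3d+\tfrac75d+3N\le6d .$$
By \eqref{eq:lap} we have $[U]\cdot\Gamma_o=r-8$ and $[U]\cdot\Gamma_B\ge0$ for all other $B$. So
$$[U]^2=\sum U(B)\,[U]\cdot\Gamma_B\ge(d+1)(r-8)-3\,[t]\cdot[U]\ge900d .$$

Suppose that an irreducible curve $C$, different from all $\Gamma_B$, has $[U]\cdot C<0$. Put $e=H\cdot C\ge1$ and $\sigma=[t]\cdot C$. By adjunction $-C^2\le K_S\cdot C+2<\sigma$. Let $\theta=e/(d+1)$ and $Z=C-\theta[U]$. The classes $Z$ and $[t]$ lie in $H^\perp$, where the intersection form is negative definite. Thus
$$0\le-Z^2=-C^2+2\theta\,[U]\cdot C-\theta^2[U]^2<\sigma-900d\,\theta^2 .$$
So $-Z^2<\sigma$ and $\theta<\sqrt{\sigma/d}\,/30$. By the Cauchy--Schwarz inequality,
$$\sigma=[t]\cdot Z+\theta\,[t]\cdot[U]\le\sqrt{N\sigma}+\tfrac15\sqrt{d\sigma}.$$
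As $N\le d/500$, we conclude that $\sigma<d/16$.

We claim that $C$ meets some $\Gamma_B$ with $t(B)\le2$. If not, $\pi(C)$ avoids $[0:1:0]$, so its equation can be taken monic of degree $e$ in $y$. Moreover each of its $e$ roots lies in a vertex of depth $3$, that is, in one of the discs $B(jx+x^{-1},3)$, $0\le j\le3$. The coefficient of $x^{-1}$ in the sum of the roots is then $e\ne0$. But this sum is a polynomial in $x$ (the classical Reiss relation), and the claim follows.

Now \eqref{eq:U} gives $[U]\cdot C=\sum U(B)\,\Gamma_B\cdot C\ge d/4-3\sigma>0$, a contradiction.
\end{proof}

\subsection{Interpolation on the tips}

We use two standard results (see \cite[\S4.3 and \S1.8]{La}). By Ramanujam's theorem, $H^1(S,K_S+A)=0$ for a nef divisor $A$ with $A^2>0$. By Mumford's theorem, if a coherent sheaf $\cI$ on $\PP^2$ has $H^1(\cI(s-1))=H^2(\cI(s-2))=0$, then for all $s'\ge s$ the sheaf $\cI(s')$ is globally generated and $H^1(\cI(s'))=0$.

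\begin{proposition}\label{pr:interp}
Let $F\in\F[x,x^{-1},y]$ have only monomials of total degree $\le d$. There is a regular polynomial $f\in\F[x,y]$ of degree $d$, all of whose critical points in $\C^2$ are nondegenerate, such that
\begin{equation}\label{eq:approx}
\deg_{B_j}(f-F)<-a_j\qquad(1\le j\le k).
\end{equation}
\end{proposition}

\begin{proof}
The divisor $K_S+[U]-(d-2)H=[U+t-d-1]$ does not involve $\Gamma_o$. So the direct image under $\pi$ of its sheaf is an ideal sheaf $\cI$, and $\cO/\cI$ is supported at the points $[1:j:0]$, $0\le j\le3$. By the Leray sequence, $H^1(\cI(d-2))$ embeds in $H^1(S,K_S+[U])$, which vanishes by Lemma \ref{lm:nef}. Also $H^2(\cI(d-3))=H^2(\cO(d-3))=0$. Hence $\cI(d-1)$ and $\cI(d)$ are globally generated, and $H^1(\cI(d))=0$.

We view sections of $\cO(d)$ as functions with a pole of order $\le d$ along the line at infinity. A local section of $\cI(d)$ has degree at most $U(B_j)+l_j-1$ on $B_j$. By \eqref{eq:tips} and Lemma \ref{lm:data}(iii), this number is less than $-a_j$. The function $F$ is a section of $\cO(d)$ near the four points above. As $H^1(\cI(d))=0$, some polynomial of degree $\le d$ agrees with $F$ modulo $\cI(d)$ there. So the complex affine space $W$ of polynomials of degree $\le d$ which satisfy \eqref{eq:approx} is not empty.

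The space $W$ is stable under adding elements of $H^0(\cI(d))$. Global generation at $[0:1:0]$ shows that a general $f\in W$ is regular of degree $d$. We may also add to $f$ the product of any element of $H^0(\cI(d-1))$ with any polynomial of degree $\le1$. Hence, for each $q\in\C^2$, the map $f\mapsto\nabla f(q)$ sends $W$ onto $\C^2$. By Sard's theorem, the members of a nonempty Zariski open subset of $W$ have only nondegenerate critical points. If $F$ is real, then $W$ is invariant under conjugation and its real points are Zariski dense.
\end{proof}

\section{The largest index in a given degree}

\begin{notation}
We denote by $i(d)$ the maximum of $\ind(f)$ over all $f\in\R[x,y]$ of degree $d$ with finitely many real critical points.
\end{notation}

\begin{theorem}[The index theorem]\label{th:index}
We have $i(d)=d-2\log_2\log_2d+O(1)$. More precisely:

{\bf A.} Let $f\in\R[x,y]$ have degree $d\ge2$ and finitely many real critical points, and let $\ind(f)=d-\delta$. Then
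\begin{equation}\label{eq:main}
d\le(4\delta-5k+4)\,u_k\quad\text{for some integer }k\text{ with }0\le 2k\le\delta+1 .
\end{equation}
Consequently $i(d)\le d-2\log_2\log_2d+3$.

{\bf B.} For every $d\ge10^5$ there is $f\in\R[x,y]$ of degree $d$, with only nondegenerate critical points, such that $\ind(f)>d-2\log_2\log_2d-4007$.
\end{theorem}

The first cases of \eqref{eq:main} are listed in Table 1. In particular, Durfee's bound $d-3$ is never attained for $d>36$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\multicolumn{7}{r}{\bf Table 1}\\[1mm]
\hline
If $\ind(f)$ is at least & $d-3$ & $d-4$ & $d-5$ & $d-6$ & $d-7$ & $d-8$\\
\hline
then $d$ is at most & $36$ & $60$ & $378$ & $546$ & $21672$ & $28896$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
{\bf A.} We may assume that $f$ is regular. By Lemma \ref{lm:signs}, $\delta\ge1$. Let $g$ be as in Lemma \ref{lm:gcd}.

{\bf Case $g>1$.} Then $f=G(h)$ and $\nabla f=G'(h)\nabla h$. So $h$ has finitely many real critical points, and $G'(h)$ has constant sign on a large circle. Hence $\ind(f)=\ind(h)<d/2$, and \eqref{eq:main} holds with $k=0$.

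{\bf Case $g=1$.} Take $k$ and $p$ from Notation \ref{not:kp} with $\F=\R$. Proposition \ref{pr:index} gives
$$k\le d-p\le2\delta-3k+2 .$$
Thus $2k\le\delta+1$, and Proposition \ref{pr:degree} gives \eqref{eq:main}.

Now put $K=\lfloor(\delta+1)/2\rfloor\ge1$, so that $k\le K$ and $\delta\le2K$. If $K=1$, then \eqref{eq:main} gives $d\le14$. If $K\ge2$, it gives $d\le(8K+4)2^{2^K-1}$. In both cases $d\le2^{2^{K+1}}$. Therefore $\log_2\log_2d\le(\delta+3)/2$, as required.

\medskip
{\bf B.} With the data of \S5 put
$$F=x^r(y-\varphi_0)^{\Phi_{k+1}}\prod_{j=1}^k\ \prod_{\alpha=1}^{m_j}\big(y-\varphi_j-\alpha x^{1-l_j}\big).$$
This function has $d-r$ roots, and its total degree is $d$. By \eqref{eq:degB}, $\deg_BF$ drops by $\Phi_j$ on each edge of the spine between the depths $t_{j-1}$ and $t_j$, and by $m_j$ on each edge of the tooth $j$. So it equals $V_j$ at the foot of that tooth and $-a_j$ at the tip. The leading polynomial $P_j$ of $F$ on $B_j$ is a nonzero real multiple of $\prod_{\alpha=1}^{m_j}(w-\alpha)$.

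Let $f$ be given by Proposition \ref{pr:interp}. Then
$$x^{a_j}f(x,\varphi_j+wx^{1-l_j})=P_j(w)+x^{-1}E_j(x^{-1},w),$$
where $E_j$ is a real polynomial. The polynomial $P_j$ has $m_j-1$ nondegenerate real critical points, and each is a local maximum of $|P_j|$. By the implicit function theorem, each gives two half-branches, one for each sign of $x$. On such a half-branch $|f|$ has a local maximum with respect to $y$, and it decreases to $0$ because $a_j\ge1$. Its sign is therefore $1$.

We have found $2q$ distinct half-branches of sign $1$, where $q=\sum(m_j-1)\ge d-2r-k$. There are at most $2(d-1-q)$ others. By Lemmas \ref{lm:signs} and \ref{lm:data},
$$\ind(f)\ge2q-d+1\ge d-2k-4r+1>d-2\log_2\log_2d-4007 .$$
This completes the proof.
\end{proof}

\section{The largest number of critical values at infinity}

Let $f\in\C[x,y]$ have finitely many critical points. A number $c$ is a {\it critical value at infinity} of $f$ if there is no neighbourhood of $c$ over which $f$, restricted to the complement of a compact set, is a trivial smooth fibration.

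Suppose that $f$ is regular, and regard the discriminant of $f-\tau$ with respect to $y$ as a polynomial in $x$ with coefficients in $\C[\tau]$. By a theorem of H\`a \cite{Ha} (see also \cite{GP}), the critical values at infinity are the zeros of its leading coefficient. Up to a constant factor the discriminant is $\prod(f(x,\psi)-\tau)$, taken over the roots $\psi$ of $f_y$. So the critical values at infinity are the constant terms of the series $f(x,\psi)$ with $\psi\in\cB$. Equivalently, they are the critical values of the leading polynomials of $f$ on the discs of Lemma \ref{lm:discs}.

\begin{notation}
We denote by $\nu(d)$ the largest number of critical values at infinity of a polynomial $f\in\C[x,y]$ of degree $d$ with finitely many critical points.
\end{notation}

\begin{theorem}\label{th:values}
{\bf A.} For $d\ge2$ we have $\nu(d)\le d-\log_2\log_2d+1$.

{\bf B.} For $d\ge10^5$ we have $\nu(d)>d-2\log_2\log_2d-2008$.
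\end{theorem}

\begin{proof}
{\bf A.} Let $f$ be regular, with $d-\delta$ critical values at infinity. Then $\delta\ge1$. In Lemma \ref{lm:gcd} we have $g=1$, since a zero of $G'$ would give a curve of critical points. Take $k$ and $p$ from Notation \ref{not:kp} with $\F=\C$. A root $\psi\in\cB$ of $f_y$ which is not in $\C((1/x))$ has a conjugate different from itself, and conjugation preserves the constant term of $f(x,\psi)$. Hence $d-\delta\le p+(d-k-p)/2$, so that
$$k\le d-p\le2\delta-k .$$
Thus $k\le\delta$, and Proposition \ref{pr:degree} gives $d\le4\delta\,u_\delta\le2^{2^{\delta+1}}$.

\medskip
{\bf B.} With the data of \S5 and complex numbers $c_{j\alpha}$ put
$$F=x^r(y-\varphi_0)^{\Phi_{k+1}}\prod_{j=1}^k\Big[\big(y-\varphi_j-\tfrac12x^{1-l_j+a_j}\big)\prod_{\alpha=1}^{m_j-1}\big(y-\varphi_j-c_{j\alpha}x^{1-l_j}\big)\Big].$$
In comparison with \S6, one root now leaves the tooth $j$ at the depth $l_j-a_j\ge t_j$. Its contacts with the other $\varphi_i$ are unchanged. So $\deg_{B_j}F=0$, and the leading polynomial on $B_j$ is $\gamma_j\prod_\alpha(w-c_{j\alpha})$, where $\gamma_j\ne0$ is independent of all the $c_{i\alpha}$. For a general choice of these numbers, the $k$ leading polynomials have together $\sum(m_j-2)$ distinct critical values.

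The polynomial $f$ given by Proposition \ref{pr:interp} has degree $0$ and the same leading polynomial on each $B_j$. Thus the $B_j$ are among the discs of Lemma \ref{lm:discs}, and $f$ has at least $d-2r-2k$ critical values at infinity. Lemma \ref{lm:data}(i) finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{th:values} determines the order of $d-\nu(d)$. Unlike Theorem \ref{th:index}, it leaves a factor $2$ between the coefficients of the double logarithm.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ACD} E. Artal Bartolo, Pi. Cassou-Nogu\`es, A. Dimca, {\it Sur la topologie des polyn\^omes complexes}, in: Singularities (Oberwolfach, 1996), Progr. Math. 162, Birkh\"auser, 1998, 317--343.

\bibitem{Cu} D. R. Curtiss, {\it On Kellogg's Diophantine problem}, Amer. Math. Monthly 29 (1922), 380--387.

\bibitem{Du} A. H. Durfee, {\it The index of grad $f(x,y)$}, Topology 37 (1998), 1339--1361.

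\bibitem{DKMRW} A. Durfee, N. Kronenfeld, H. Munson, J. Roy, I. Westby, {\it Counting critical points of real polynomials in two variables}, Amer. Math. Monthly 100 (1993), 255--271.

\bibitem{Gw} J. Gwo\'zdziewicz, {\it Ephraim's pencils}, arXiv:1110.3589.

\bibitem{GP} J. Gwo\'zdziewicz, A. P\l oski, {\it Formulae for the singularities at infinity of plane algebraic curves}, Univ. Iagel. Acta Math. 39 (2001), 109--133.

\bibitem{Ha} H\`a Huy Vui, {\it Sur la fibration globale des polyn\^omes de deux variables complexes}, C. R. Acad. Sci. Paris S\'er. I 309 (1989), 231--234.

\bibitem{KL} T.-C. Kuo, Y.-C. Lu, {\it On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{MMS} S. Mart\'\i nez, G. Michon, J. San Mart\'\i n, {\it Inverse of strictly ultrametric matrices are of Stieltjes type}, SIAM J. Matrix Anal. Appl. 15 (1994), 98--106.

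\bibitem{MT} G. E. Monsalve, M. Tib\u ar, {\it Global index of real polynomials}, arXiv:2303.16496.

\bibitem{SV} D. Schlomiuk, N. Vulpe, {\it Geometry of quadratic differential systems in the neighbourhood of infinity}, arXiv:math/0405026.

\bibitem{Se} M. S\c{e}kalski, {\it The degree at infinity of the gradient of a polynomial in two real variables}, Ann. Polon. Math. 87 (2005), 229--235.

\bibitem{So} K. Soundararajan, {\it Approximating 1 from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\bibitem{Xie} J. Xie, {\it Intersections of valuation rings in $k[x,y]$}, Proc. London Math. Soc. 111 (2015), 240--274.

\end{thebibliography}
}

\end{document}
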